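# A multi-scale compactification of the moduli space of affine surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compactify the moduli space of complex affine surfaces of genus $g$ with $n$ cone points, with variable or with prescribed cone angles. The result is a complex orbifold with normal crossing boundary, and each of its points has a geometric meaning. A boundary point is a nodal curve whose components are arranged in levels. The lowest level carries meromorphic connections, in general with irregular singularities, and the other levels carry one-forms. This solves a problem raised by Buff, Chéritat and Tahar. We also classify the rescaling limits of degenerating affine surfaces, and we determine the closure of the moduli space of dilation surfaces.

## 1. Introduction

Our aim is to compactify the moduli space $\mathcal A_{g,n}$ of complex affine surfaces so that boundary points record how the affine structure degenerates. A point of $\mathcal A_{g,n}$ is a compact Riemann surface $X$ of genus $g$, with labeled points $z=(z_1,\dots,z_n)$ and a connection $\nabla$ on its tangent bundle. The connection has at most simple poles at the $z_i$ and is holomorphic elsewhere. Prescribing the complex cone angles $2\pi a_i$ defines a subspace $\mathcal A_{g,n}(a)$, where $\sum a_i=2g-2+n$. Throughout, $n\ge1$ and $2g-2+n>0$.

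These spaces were constructed by Veech [Ve], and they are affine bundles over $\mathcal M_{g,n}$ [ABW]. An affine structure can therefore degenerate while its Riemann surface stays fixed. Tahar [Ta] asked whether poles and stable curves suffice for a meaningful compactification. Buff, Chéritat and Tahar [BCT, §1.5.3] record that no satisfactory compactification is known. They ask for one as a basis for intersection theory and for degeneration arguments on dilation surfaces.

The simplest degeneration already shows what the boundary must contain. Consider $\nabla+k\theta$, where $\theta$ is a holomorphic one-form and $k\to\infty$. On $X$ itself only $\theta$ survives, after division by $k$. Near an unmarked zero of $\theta$ of order $m$, a change of scale yields a new affine surface, with charts $\int\exp\big(y^{m+1}/(m+1)\big)\,dy$. Its connection has an irregular singularity at infinity. This leads to the following notion, made precise in Section 3.

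**Definition 1.1.** A *multi-scale affine surface* is a pointed nodal curve together with

1. a division of its components into levels $0,\dots,N$,
2. a meromorphic connection on each component of level $0$, called a *ground component*,
3. a meromorphic one-form on each of the other components, and
4. a prong-matching at each node joining different levels.

These data satisfy matching, residue and stability conditions, and are taken up to rescaling of the positive levels.

Let $\mathcal P_{g,n}$ be the projective completion of the natural extension of the affine bundle $\mathcal A_{g,n}$ to $\overline{\mathcal M}_{g,n}$; see Section 2.2.

**Theorem 1.2 (Main theorem).** *There is a compact complex orbifold $\overline{\mathcal A}_{g,n}$ such that the following hold.*

1. *Its points are the isomorphism classes of multi-scale affine surfaces, and it contains $\mathcal A_{g,n}$ as a dense open subset. Sequences in $\mathcal A_{g,n}$ converge as described in Definition 3.4.*
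2. *The boundary is a normal crossing divisor. The locus with $N$ positive levels and $H$ nodes joining equal levels has codimension $N+H$.*
3. *Each point $\xi$ has a neighborhood $S/\operatorname{Aut}(\xi)$, where $S$ carries a family that is universal in the sense of Definition 5.1.*
4. *The identity of $\mathcal A_{g,n}$ extends to a holomorphic surjection of coarse spaces $\overline{\mathcal A}_{g,n}\to\mathcal P_{g,n}$. The coarse space of $\overline{\mathcal A}_{g,n}$ is a proper algebraic space.*
5. *The closure of $\mathcal A_{g,n}(a)$ consists of the points for which each $z_i$ lies on a ground component and has cone angle $2\pi a_i$. It is again a compact orbifold with normal crossing boundary.*

**Other compactifications.** The closest earlier work is a compactification of the type $\mathcal P_{g,n}$. It was proposed in a recent preprint, to our knowledge by Apisa, Bainbridge and Wang, for which we rely on the account in [BCT, §1.5.3]. As noted there, its points at infinity had no geometric interpretation. By part (4) and its proof, they are the top-level forms of multi-scale affine surfaces. Chéritat [Ch] analyzed a particular degeneration in which simple poles merge to double poles. Boulanger, Ghazouani and Tahar [BGT] studied Delaunay limits of sequences of dilation surfaces, without constructing a moduli space.

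**Applications.** Given a sequence in $\mathcal A_{g,n}$, mark further points and pass to a subsequence converging to a stable curve. A component on which the connections converge is called a *rescaling limit*. For a surface of genus $h$ with a meromorphic connection, define its *degree* as $2h-2$ plus the number of singular points. Here poles count with their order, and regular marked points count once.

**Theorem 1.3.** *Let a sequence in $\mathcal A_{g,n}$ converge to $\xi$.*

1. *Every rescaling limit is a ground component of $\xi$, or else a plane, a cone or the exponential plane.*
2. *The ground components have positive degrees, with sum $2g-2+n$.*
3. *If the cone angles are constant, every irregular pole on a ground component has order at most $2g$. This bound is attained for all $g\ge1$ and all $a$.*

*Conversely, every genus $g$ surface of degree $2g-2+n$ is the ground component of a point of $\overline{\mathcal A}_{g,n}$.*

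The surfaces of positive degree are exactly those that have a Delaunay segment, and the complexity of their Delaunay decomposition is twice the degree [BCT, Theorems 1.6 and 1.10]. Part (2) thus says that this complexity is conserved in the limit.

A *dilation surface* is an affine surface whose linear holonomy lies in $\mathbb R_{>0}$.

**Theorem 1.4.** *A point of $\overline{\mathcal A}_{g,n}$ is a limit of dilation surfaces if and only if each of its ground components, punctured at its nodes and marked points, has linear holonomy in $\mathbb R_{>0}$. The same holds within the closure of $\mathcal A_{g,n}(a)$.*

**Notions and techniques.** We take level graphs, the global residue condition, prong-matchings and the level rotation torus from Bainbridge, Chen, Gendron, Grushevsky and Möller [BCGGM1, BCGGM2]. Their moduli space of multi-scale differentials provides our local models. It cannot be used globally, because a connection becomes a one-form only after subtracting a reference connection, and the zeros of that form depend on the choice.

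*The ground level.* Connections, unlike one-forms, have a preferred scale. The ground level sits at this scale, and nothing below it is recorded. We prove in Section 4 that the resulting limits exist and are unique.

*Local models.* When the ground components carry enough marked points, a generic reference connection identifies the deformations of $\xi$ with those of a multi-scale differential normalized on its lowest level. In general we add auxiliary points and take a transverse slice, as Fukaya and Ono [FO] do for stable maps. This occupies Section 5. In Section 6 we glue the charts as in the analytic constructions of $\overline{\mathcal M}_{g,n}$ [ACG, RS]. Section 7 treats dilation surfaces.

We only define families over normal bases with generically smooth fibers. We do not address projectivity, or an extension of the $\mathrm{GL}_2^+(\mathbb R)$-action on dilation surfaces.

## 2. Notation and background

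This section fixes conventions and states the result from [BCGGM2] that we need.

### 2.1. Connections

A *meromorphic connection* assigns to each local coordinate $x$ a meromorphic one-form $\Gamma_x$, its *Christoffel form*, such that
$$\Gamma_y=\Gamma_x+d\log(dx/dy).\tag{2.1}$$
The affine charts are the solutions $f$ of $d\log(df/dx)=\Gamma_x$. Two connections differ by a one-form. Adding a form $\theta$ multiplies the linear holonomy along a loop by $\exp\oint\theta$.

A point is *Fuchsian* if $\Gamma_x$ has at most a simple pole there, and *irregular* otherwise. The *angle* at $q$ is $a_q=1+\operatorname{Res}_q\Gamma_x$.

More generally, an annulus with coordinate $u$ has angle $1+\frac1{2\pi i}\oint\Gamma_u$. By (2.1), replacing $u$ by $t/u$ reverses the sign of this angle. Suppose the connection is holomorphic on a compact bordered surface $W$, and regard each boundary circle as the inner boundary of its collar. The residue theorem gives the Gauss–Bonnet formula
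$$\sum_{\text{boundary circles}}a=-\chi(W).\tag{2.2}$$

### 2.2. Families of curves

Pointed nodal curves are connected, but need not be stable. A *component* $C$ is a component of the normalization. Its *special points* are its marked points and the preimages of nodes. We write $n_C$ for their number and $g_C$ for the genus. In a family we use relative coordinates at smooth points, and equations $uv=t_e$ at nodes $e$.

A *Kuranishi family* is a family of stable curves that is a universal deformation of each of its fibers. We use the following fact [ACG, Chapter XI].

**(K)** In a Kuranishi family, let $b_k,b_k'\to b$. If isomorphisms $X_{b_k}\to X_{b_k'}$ converge to the identity of $X_b$ away from the nodes, then eventually $b_k=b_k'$ and these isomorphisms are the identity.

Let $\pi:\mathcal X\to B$ be a family of $n$-pointed nodal curves with marked divisor $Z$. Since $n\ge1$, we have $R^1\pi_*\omega(Z)=0$, and $\mathcal E=\pi_*\omega(Z)$ is a vector bundle.

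A *reference connection* is a connection along the fibers which is holomorphic away from the special points, and which near them has $\Gamma_u=F\,du/u$ with $F$ holomorphic on $\mathcal X$. Local reference connections form a torsor under $\omega(Z)$. Hence reference connections exist locally on $B$, and they form a torsor under $\mathcal E$. Over $\overline{\mathcal M}_{g,n}$ this is an algebraic affine bundle. Its projective completion is $\mathcal P_{g,n}$, with $\mathbb P\mathcal E$ at infinity.

### 2.3. Multi-scale differentials

A *level structure* is a surjection $\ell$ from the components onto $\{0,\dots,N\}$. We number the levels from the bottom. A node is *horizontal* if it joins equal levels, and *vertical* otherwise. A vertical node $e$ has an upper preimage $q_e^+$ and a lower preimage $q_e^-$, on levels $\ell(e^\pm)$.

A *twisted differential of type $\mu$* consists of non-zero meromorphic forms $\eta_C$, without zeros or poles outside the special points, that satisfy the following conditions.

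- The orders at the marked points are given by $\mu$.
- At a horizontal node there are simple poles with opposite residues.
- At a vertical node the orders at $q_e^\pm$ are $\pm\kappa_e-1$, for some $\kappa_e\ge1$.
- Let $Y$ be a connected component of the part of $X$ above level $i$, containing no marked pole. Then $\sum\operatorname{Res}_{q_e^-}\eta=0$, summed over the nodes joining $Y$ to level $i$.

Write the leading terms at a vertical node as $\alpha u^{\kappa_e}du/u$ and $-\beta v^{-\kappa_e}dv/v$. A *prong-matching* at $e$ is a tensor
$$\sigma_e=c_e\,\partial_u\otimes\partial_v\qquad\text{with}\quad\alpha c_e^{\kappa_e}=\beta .$$
In [BCGGM2] the dual tensor is used.

The *level rotation torus* $T$ is the identity component of
$$\big\{(h_1,\dots,h_N,(\rho_e)_{e\text{ vertical}}):\ \rho_e^{\kappa_e}=h_{\ell(e^+)}/h_{\ell(e^-)}\big\},$$
where all entries lie in $\mathbb C^*$ and $h_0=1$. It surjects onto $(\mathbb C^*)^N$. It acts by $\eta_C\mapsto\eta_C/h_{\ell(C)}$ and $\sigma_e\mapsto\rho_e\sigma_e$, so it fixes the lowest level.

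Let $X_{b_k}$ be smooth fibers of a family, with $b_k\to b$. Forms $\varphi_k$ on them *converge* to $(\eta,\sigma)$ on $X_b$ if there are elements $(h_{i,k},\rho_{e,k})\in T$ such that

- **(C1)** $h_{i,k}/h_{i-1,k}\to0$ for $i\ge1$;
- **(C2)** $h_{\ell(C),k}\,\varphi_k\to\eta_C$ locally uniformly away from the special points;
- **(C3)** $t_e(b_k)/\rho_{e,k}\to c_e$ at each vertical node.

Condition (C3) does not depend on coordinates, since $t_e\,\partial_u\otimes\partial_v$ is well defined up to a factor tending to $1$.

**Lemma 2.1.** *In a given family, the limit is unique up to $T$.*

*Proof.* The growth rates of $\varphi_k$ determine the levels, and determine the forms on each level up to a common factor. By (C2) and (C3), the ratio of two admissible sequences in $T$ converges coordinatewise in $\mathbb C^*$. The limit lies in the closed subgroup $T$. ∎

A germ of a complex space with a boundary divisor is *standard of depth $c$* if it is isomorphic to
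$$(\mathbb C^d,\{x_1\cdots x_c=0\})/K$$
at the origin, where $K$ is a finite diagonal group fixing $x_{c+1},\dots,x_d$. Its *core* is $\{x_1=\dots=x_c=0\}$.

**Theorem 2.2** ([BCGGM2]). *For each Kuranishi family over $B$ and each type $\mu$ there is a normal complex space $M$, proper over $B$, with the following properties.*

1. *The points over $b$ are the twisted differentials of type $\mu$ on $X_b$ with prong-matchings, up to $T$ and a common scalar. The locus $M^\circ$ of smooth curves is dense.*
2. *At a point with $N+1$ levels and $H$ horizontal nodes, $M$ is standard of depth $N+H$, and the core is the locus with the same level graph. Nearby level graphs arise by smoothing horizontal nodes and by merging consecutive levels, which smooths the nodes between them. The remaining $\kappa_e$ are unchanged.*
3. *Each point has a neighborhood $V$ with a holomorphic family of representatives $\varphi_m$, $m\in V\cap M^\circ$. If $m_k\to m\in V$, then $\varphi_{m_k}$ converges to a representative of $m$ whose $T$-orbit depends only on $m$.*

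Here $M$ is the pullback to $B$ of the stack of projectivized multi-scale differentials; see Theorems 1.2, 1.3 and 1.6 there. The local structure is given in Sections 8.1 and 10 and Theorem 13.1. The form $\varphi$ is the lowest rescaled differential of the universal family, and the elements of $T$ are the values of its rescaling ensemble (Section 11).

Sending $(m,\lambda)$ to $\lambda\varphi_m$, we regard the points of $V\times\mathbb C^*$ as $T$-orbits.

**Corollary 2.3.** *If forms $\varphi_k$ of type $\mu$ converge to the orbit $(m,\lambda)$, then eventually $\varphi_k=\lambda_k\varphi_{m_k}$, and $(m_k,\lambda_k)\to(m,\lambda)$.*

*Proof.* By properness, any subsequence of the points $m_k=[\varphi_k]$ has a further subsequence with a limit $m'$. By (3), suitable multiples of $\varphi_k$ converge to a representative of $m'$. The factors converge in $\mathbb C^*$, since both limits are non-zero on the lowest level. Lemma 2.1 gives $m'=m$. Comparing lowest levels then gives $\lambda_k\to\lambda$. ∎

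**Lemma 2.4 (Slicing).** *Let $U$ be a standard germ and let $F:U\to(\mathbb C^r,0)$ be holomorphic. Suppose there is a holomorphic germ $\iota:(\mathbb C^r,0)\to U$, with image in the core, such that $F\circ\iota$ is invertible. Then $F^{-1}(0)$ is standard of the same depth, and its core is its intersection with the core of $U$.*

*Proof.* The pullback of $F$ to $\mathbb C^d$ is $K$-invariant and restricts to a submersion on the core. Its components can therefore replace $r$ of the coordinates $x_{c+1},\dots,x_d$. ∎

## 3. Multi-scale affine surfaces

We now define the boundary objects and convergence to them.

### 3.1. The definition

Let $(X,z)$ be an $n$-pointed nodal curve of genus $g$ with a level structure. Components of positive level are called *upper* components.

**Definition 3.1.** A *twisted affine structure* consists of a meromorphic connection on each ground component and a non-zero meromorphic form $\eta_C$ on each upper component, subject to the following conditions.

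0. **(Regularity)** Outside the special points, the connections have no poles and the forms have no zeros or poles. At a marked point, a connection is Fuchsian and a form has a simple pole.
1. **(Horizontal nodes)** On level $0$, both branches are Fuchsian and have opposite angles. On the other levels, both branches have simple poles with opposite residues.
2. **(Vertical nodes)** For some $\kappa_e\ge1$, the form has order $\kappa_e-1$ at $q_e^+$, and the form or connection has a pole of order $\kappa_e+1$ at $q_e^-$.

For a point $q$ of a component, put $\nu(q)=1+\operatorname{ord}_q\eta_C$ on an upper component, and $\nu(q)=\min(0,1+\operatorname{ord}_q\Gamma)$ on a ground component. Define
$$\deg C=2g_C-2+n_C-\sum_{q\in C\text{ special}}\nu(q).$$
This is zero for upper components. For ground components it is the degree defined in the introduction. The function $\nu$ vanishes at marked points and takes opposite values on the two branches of each node. Hence
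$$\sum_C\deg C=2g-2+n.\tag{3.1}$$

A ground component is *stable* if $\deg C>0$. An upper component is *stable* if $2g_C-2+n_C>0$. Every component has a special point, so an unstable component is one of the following rational curves.

| Type | Structure | Special points |
|---|---|---|
| plane | $\Gamma_y=0$ | $\infty$ |
| cone (including the cylinder $a=0$) | $\Gamma_y=(a-1)\,dy/y$ | $0,\infty$ |
| exponential plane | $\Gamma_y=dy$ | $\infty$ |
| upper tail | $\eta=dy$ | $\infty$ |
| upper bridge | $\eta=c\,y^\kappa dy/y$, $\kappa\ge0$ | $0,\infty$ |

By (2.1), the leading term of a connection at an irregular pole transforms like that of a one-form. Prong-matchings and the action of $T$ therefore make sense for twisted affine structures.

**Definition 3.2.** A *multi-scale affine surface* is a $T$-orbit of twisted affine structures with prong-matchings, in which all components are stable and the following condition holds.

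3. **(Residue condition)** Let $Y$ be a connected component of the part of $X$ above level $i$, containing no marked point. Summing over the nodes joining $Y$ to level $i$, we require
$$\sum_e\operatorname{Res}_{q_e^-}\eta=0\quad\text{if }i>0,\qquad\qquad\sum_e a_{q_e^-}=\chi_Y\quad\text{if }i=0,$$
where $\chi_Y=\sum_{C\subset Y}(2-2g_C-n_C)$.

An *isomorphism* is an isomorphism of pointed curves that matches the levels and the $T$-orbits.

**Lemma 3.3.** *On a stable ground component, a holomorphic vector field that vanishes at the special points and preserves the connection is zero. Consequently a multi-scale affine surface has finitely many automorphisms.*

*Proof.* Otherwise the component is $\mathbb P^1$ with at most two special points. By stability one of them, say $y=\infty$, is irregular. Up to a scalar and an affine change of $y$, the field is $\partial_y$ or $y\partial_y$. In the first case $\Gamma_y=c\,dy$ and $\infty$ is the only special point, so the degree is zero. In the second case $\Gamma_y=c\,dy/y$, which is not irregular. Both are contradictions.

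Upper components are stable pointed curves. So the automorphism group is an algebraic group of dimension zero. ∎

### 3.2. Convergence

**Definition 3.4.** Affine structures $\nabla_k$ on smooth fibers $X_{b_k}$ of a family *converge* to a multi-scale affine surface on $X_b$ if (C1)–(C3) hold with $\varphi_k$ replaced by the Christoffel form of $\nabla_k$ in relative coordinates. On a ground component, the limit in (C2) is the Christoffel form of the given connection.

They *converge weakly* to a twisted affine structure if (C1) and (C2) hold for some numbers $h_{i,k}$ with $h_{0,k}=1$. A sequence in $\mathcal A_{g,n}$ converges if it does so in some family.

The term $d\log(dx/dy)$ in (2.1) converges, and it disappears after multiplication by $h_{i,k}$ for $i>0$. So the definition does not depend on coordinates. Lemma 2.1 holds for affine structures with the same proof.

### 3.3. An example

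The space $\mathcal A_{0,3}$ is the plane $a_1+a_2+a_3=1$, and $\mathcal P_{0,3}=\mathbb P^2$. There are four boundary curves.

At a general point of the first, the upper component carries a form with three simple poles. A ground component with $\Gamma_y=y\,dy$ is attached at the zero of this form. This curve maps onto the line at infinity.

At a general point of each of the other three, two marked points are simple poles on the upper component. The third point $z_i$ sits at $y=0$ on a ground component with $\Gamma_y=(1+(a_i-1)/y)\,dy$. These curves are parameterized by $a_i$, and they are contracted in $\mathbb P^2$.

## 4. Limits of sequences

In this section we show that every sequence in $\mathcal A_{g,n}$ has a convergent subsequence, and that limits are unique. We first produce a weak limit with too many components, and then contract the unstable ones.

### 4.1. Existence

**Lemma 4.1.** *A weak limit satisfies the residue condition. After passing to a subsequence, (C3) holds for some prong-matchings.*

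*Proof.* Let $Y$ be as in Definition 3.2. Apply (2.2) to the corresponding subsurface of $X_{b_k}$. This shows that the angles of $\nabla_k$ on small annuli around the points $q_e^-$, for all nodes leaving $Y$, add up to $\chi_Y$. Multiply by $h_{i,k}$ and pass to the limit. Nodes ending below level $i$ contribute zero by (C1), and the residue condition follows.

Now let $e$ join levels $i>j$. On its neck write $\Gamma_u=F_k\,du/u$, so that $\Gamma_v=-(F_k+2)\,dv/v$. Let $A_k$ be the Laurent coefficient of $u^{\kappa_e}$ in $F_k$. Condition (C2) at the two ends of the neck gives
$$h_{i,k}A_k\to\alpha,\qquad h_{j,k}A_k\,t_e(b_k)^{\kappa_e}\to\beta.$$
Lift $(h_{i,k})_i$ to an element of $T$. Then $(t_e(b_k)/\rho_{e,k})^{\kappa_e}\to\beta/\alpha$, so (C3) holds along a subsequence. ∎

**Proposition 4.2.** *Let $(X_k,z_k,\nabla_k)$ be a sequence in $\mathcal A_{g,n}$, with a fixed number of extra points on each $X_k$. After passing to a subsequence and adding more extra points, the curves converge to a stable curve $Y$, and $\nabla_k$ converges weakly to a twisted affine structure on the $n$-pointed curve $(Y,z)$.*

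*Proof.* We pass to subsequences freely. Assume that $(X_k,z_k)$ converges to a stable curve $X'$, and choose a reference connection $\nabla^0$ on its Kuranishi family.

*The reference connection.* We claim that $\nabla^0$ converges to a connection with at most simple poles on every component of any stable limit with extra points. This is clear for components of $X'$. A component contracted to a point $p\in X'$ has a coordinate $y=(u-c_k)/\varepsilon_k$, where $u$ is a coordinate at $p$ and $c_k,\varepsilon_k\to0$. Writing $\Gamma^0_u=F\,du/u$, we get
$$\Gamma^0_y=\frac{F\,dy}{y+c_k/\varepsilon_k}.$$
Here $F\to F(p)$, and we may assume that $c_k/\varepsilon_k$ converges in $\mathbb P^1$. This proves the claim.

*The difference.* Put $\varphi_k=\nabla_k-\nabla^0$. If $\varphi_k=0$, declare all components of the stable limit to be ground components and go to the last step.

Otherwise mark the zeros of $\varphi_k$ as well, and assume that the type is constant. By Theorem 2.2, on each component $C$ of the stable limit the forms $\varphi_k/\lambda_{C,k}$ converge to the corresponding part of a twisted differential. The scalars $\lambda_{C,k}$ depend only on the level, and we may assume that they converge in $\mathbb P^1$. Call $C$ *large* if the limit is $\infty$, and *small* if it is $0$.

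*Inserting components.* We insert a component at each of the following places:

- a marked or extra point on a large component where $\varphi_k$ has order $\kappa-1\ge0$;
- a node joining a large component to a small one, where we put $\kappa=\kappa_e$.

Let $u$ be a coordinate on the large component at such a place, and let $\lambda_k$ be the scalar of that component. On the disc or neck we have
$$\varphi_k=\lambda_kE_k(u)\,u^\kappa\,du/u,$$
where $E_k$ is holomorphic and has no zeros. Both $E_k$ and $1/E_k$ are uniformly bounded on the boundary circles by (C2) and (C3), and hence everywhere.

Choose $\varepsilon_k$ with $\lambda_k\varepsilon_k^\kappa=1$, and mark the point $u=\varepsilon_k$. Then $\varepsilon_k\to0$. In the nodal case also $t_e/\varepsilon_k\to0$, because $\lambda_kt_e^\kappa$ is comparable to the scalar of the small component. So the stable limit acquires one rational component, with coordinate $y=u/\varepsilon_k$. By the theorems of Montel and Liouville, $\varphi_k$ converges on it to $c\,y^\kappa dy/y$ with $c\ne0$.

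*The limit.* Let $Y$ be the resulting curve. Take the large components, in their given order, as the upper components. On all other components $\nabla_k=\nabla^0+\varphi_k$ converges.

By construction, the irregular poles of these limits lie exactly at the nodes leading to large components, and they have the required orders. The limits are holomorphic at the non-special points of $(Y,z)$ by the maximum principle. At a node between ground components the angles are opposite, by Section 2.1. The conditions on the upper components are inherited from the twisted differential, whose remaining marked points are simple poles. Finally, level $0$ is non-empty by (3.1). ∎

**Lemma 4.3.** *Contracting an unstable component of a weak limit, and deleting its level if it becomes empty, gives a weak limit of the same sequence.*

*Proof.* Add three sections through each of the other components and stabilize the family. This contracts the given component and leaves the smooth fibers unchanged. We check Definition 3.1 at the image point, using the table.

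A plane has angle $-1$ at infinity. So the opposite branch is Fuchsian of angle $1$, and hence regular. An exponential plane or an upper tail is attached by a node with $\kappa_e=1$, where the form above is holomorphic and non-zero. The two ends of a cone have opposite angles. The two ends of a bridge have opposite values of $\nu$, and opposite residues if $\kappa=0$. In these last two cases the conditions therefore pass to the new node or marked point.

If the image point is non-special, convergence extends across it by the maximum principle. Level $0$ stays non-empty by (3.1). ∎

### 4.2. Uniqueness

**Lemma 4.4.** *Let a sequence converge to $\xi$ on $X$. Apply Proposition 4.2 with extra points that include those given by sections making $X$ stable. Then the induced map $Y\to X$ is a succession of contractions of unstable components.*

*Proof.* On the components that are not contracted, the two limits agree up to scaling the positive levels. Contract unstable components in the fibers of $Y\to X$ for as long as possible.

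Suppose that a positive-dimensional fiber $R$ remains, over $x\in X$. It is a tree of stable rational components. Apart from its internal nodes it has $j$ special points, where $j=2$ if $x$ is a node or a marked point, and $j=1$ otherwise. We have
$$\sum_{C\subset R}\deg C=j-2+\sum_q\nu(q),$$
where $q$ runs over the preimages of $x$ in the normalization of $X$.

If $j=2$, the right side is zero. If $j=1$, it is at most zero, because $\nu\le1$ at non-special points. Hence $R$ contains no ground component. Its components are then stable upper components, so $n_C\ge3$ for all of them. This contradicts $\sum_{C\subset R}(n_C-2)=j-2\le0$. ∎

**Theorem 4.5.** *Every sequence in $\mathcal A_{g,n}$ has a subsequence converging to a multi-scale affine surface. If a sequence converges to $\xi$ in one family and to $\xi'$ in another, then along a subsequence the identifications of the fibers converge, away from the nodes, to an isomorphism $\xi\to\xi'$.*

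*Proof.* For existence, apply Proposition 4.2, then Lemma 4.3 until all components are stable, and then Lemma 4.1.

For uniqueness, choose sections making the underlying curves $X$ and $X'$ stable. Apply Proposition 4.2 with both sets of points, discarding repetitions. By Lemma 4.4, both $X$ and $X'$ arise from $Y$ by contracting unstable components.

An unstable component stays unstable when others are contracted, since it keeps its form or connection and can only lose special points. By induction along the contractions leading to $X$, each component contracted in $X$ is therefore contracted in $X'$. The converse holds by symmetry. So the identifications converge to an isomorphism $X\to X'$ that matches the twisted affine structures up to scaling the positive levels.

Let $w$ be the points chosen to make $X$ stable. Both sequences of fibers can now be regarded in the Kuranishi family of $(X,z,w)$, where they eventually coincide by (K). By Lemma 2.1 the isomorphism matches the $T$-orbits. ∎

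## 5. Families and the universal property

The purpose of this section is to construct a universal deformation of each multi-scale affine surface.

**Definition 5.1.** A *family* over a normal complex space $S$ consists of a family of $n$-pointed nodal curves, whose locus $S^\circ$ of smooth fibers is dense, and a holomorphic family of affine structures over $S^\circ$. We require that each fiber $X_s$ carry a multi-scale affine surface $\xi_s$ to which $\nabla_{s_k}$ converges for every sequence $s_k\to s$ in $S^\circ$.

A *morphism* is a cartesian morphism of families of pointed curves that respects the affine structures on smooth fibers. A family is *universal at $s$* if, for every family over $S'$, each isomorphism $\xi_{s'}\to\xi_s$ extends to a unique germ of a morphism.

By Lemma 2.1, the $\xi_s$ are unique and morphisms respect them. We call a family a *good chart* for $\xi=\xi_{s_0}$ if it is universal at every point, and if it is standard at $s_0$ of depth $N+H$, with core the locus having the level graph of $\xi$.

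### 5.1. Surfaces with enough marked points

**Proposition 5.2.** *Suppose that every ground component of $\xi$ carries at least three marked points. Then $(X,z)$ is stable, and $\xi$ has a good chart $U$ over the base $B$ of a Kuranishi family of $(X,z)$. A point $p\in U$ is determined by its image in $B$ and by $\xi_p$. Moreover:*

**(L)** *If affine structures on smooth fibers over $B$ converge to $\xi_p$, then they are eventually given by points $p_k\in U^\circ$, and $p_k\to p$.*

*Proof.* Stability of $(X,z)$ is immediate. Choose a reference connection $\nabla^0$ over $B$, and on the ground components of $\xi$ put $\varphi=\nabla-\nabla^0$.

*Choosing the reference.* We may change $\nabla^0$ on $X$ by any section of $\omega_X(Z)$. For a ground component $C$, the system $|K_C(Z\cap C)|$ is base point free, and its sections extend by zero to sections of $\omega_X(Z)$. Forms with poles at the branches of a horizontal ground node and at marked points realize a non-zero residue at that node.

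By Bertini's theorem, for generic $\nabla^0$ the form $\varphi$ therefore has simple poles at all marked points and horizontal nodes of the ground level, and only simple zeros. Its leading terms at vertical nodes are those of $\nabla$. It has $\deg C$ zeros on $C$, so $2g-2+n$ zeros in total.

*The associated differential.* Mark these zeros. Then $\varphi$ and the upper forms of $\xi$ make up a twisted differential of type
$$\mu=(1^{2g-2+n},(-1)^n).$$
Only the residue condition at level $0$ needs checking. Let $Y$ be as in Definition 3.2. Applying (2.2) to $\nabla^0$ on the components of $Y$ gives $\sum a_{q_e^-}(\nabla^0)=\chi_Y$. The same equation holds for $\nabla$, so the residues of $\varphi$ at these points add up to zero.

*The family.* Letting the marked zeros move in small disjoint discs gives a Kuranishi family over $B\times\Delta^{2g-2+n}$. Apply Theorem 2.2 to it. Let $U$ be a small neighborhood in $V\times\mathbb C^*$ of the point given by our differential and the prong-matchings of $\xi$. Over $U^\circ$ take the affine structures $\nabla^0+\lambda\varphi_m$. This identifies $U^\circ$ with an open subset of the total space of $\mathcal E$ over $B$.

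At any $p\in U$, all marked zeros lie on the lowest level, by Theorem 2.2(2). Forget them and add $\nabla^0$ on that level. This gives a twisted affine structure $\xi_p$ with prong-matchings. It is stable because the underlying $n$-pointed curve is. By Theorem 2.2(3) it is the limit of every sequence in $U^\circ$ tending to $p$, and so it satisfies the residue condition by Lemma 4.1. Thus $U$ is a family. Subtracting $\nabla^0$ recovers $p$ from $\xi_p$.

*Property (L).* Suppose $\nabla_k\to\xi_p$. For large $k$ the form $\nabla_k-\nabla^0$ has non-zero residues at all marked points. By Hurwitz's theorem it has a simple zero near each of the $2g-2+n$ marked zeros of the limit, and by degree it has no others. So these forms have type $\mu$ and converge to the differential given by $p$. Now apply Corollary 2.3.

*Universality.* Let $\xi_{s'}\to\xi_p$ be an isomorphism from a fiber of a family over $S'$. It extends uniquely to a morphism of families of curves over a germ $S'\to B$. By (L), all points of $S'^\circ$ sufficiently near $s'$ define points of $U^\circ$ in any prescribed neighborhood of $p$. The resulting map is holomorphic, and it is bounded in a local embedding of $U$. It extends to $S'$ by normality, and it is unique because $S'^\circ$ is dense. ∎

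### 5.2. Prescribing angles

**Lemma 5.3.** *Let $S$ be a good chart for $\xi=\xi_{s_0}$. Let $I\subsetneq\{1,\dots,n\}$ index marked points lying on ground components. Then the angles $a_i$, $i\in I$, are holomorphic near $s_0$, and their common level set through $s_0$ is standard of the same depth.*

*Proof.* By (C2) these angles are bounded on $S^\circ$ near $s_0$, so they extend holomorphically.

Choose local sections $\theta_i$ of $\mathcal E$ with $\operatorname{Res}_{z_j}\theta_i=\delta_{ij}$ for $i,j\in I$. This is possible because $X$ is connected and $I$ omits a marked point. The structures $\nabla+\sum\epsilon_i\theta_i$ form a family over $S\times\mathbb C^I$. Its limits arise by adding $\sum\epsilon_i\theta_i$ on the ground level.

By universality we get a germ $\{s_0\}\times\mathbb C^I\to S$ with image in the core, along which $a_i$ changes by $\epsilon_i$. Apply Lemma 2.4. ∎

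### 5.3. The general case

**Proposition 5.4.** *Every multi-scale affine surface $\xi$ has a good chart $(S,s_0)$ with the following properties.*

1. *Every sequence converging to $\xi$ is eventually isomorphic to a sequence of fibers over points $s_k\to s_0$.*
2. *Let $s_k,s_k'\in S^\circ$ tend to $s\in S$. Let $f_k:X_{s_k}\to X_{s_k'}$ be isomorphisms of affine surfaces converging to the identity. Then eventually $s_k=s_k'$ and $f_k$ is the identity.*

*Proof.* Mark three non-special points on each ground component, and call these points $w=(w_1,\dots,w_r)$. Let $(U,p_0)$ be the chart of Proposition 5.2 for the resulting $(n+r)$-pointed surface. By Lemma 5.3, the locus $U_0\subset U$ where all $w_j$ have angle $1$ is standard. Over $U_0$ the connections are holomorphic at the $w_j$.

*Moving the auxiliary points.* Using relative coordinates, replace $w$ by $w+\delta$ for small $\delta\in\mathbb C^r$. This gives a family over $U_0\times\Delta^r$. Universality yields a germ
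$$\Phi:U_0\times\Delta^r\to U_0,\qquad\Phi(p,0)=p,$$
and isomorphisms $f_{p,\delta}:X_p\to X_{\Phi(p,\delta)}$ with $f_{p,0}=\mathrm{id}$. They preserve $z$ and the structures, and they take $w+\delta$ to $w$.

We claim that $\delta\mapsto\Phi(p_0,\delta)$ is an immersion at $0$. Let $\dot\delta$ lie in the kernel of its derivative. The image in $B$ is then constant to first order. So the derivative of $f_{p_0,\delta}$ in the direction $\dot\delta$ is a holomorphic vector field on the components of $X$. It vanishes at the nodes and at $z$, and it equals $-\dot\delta_j$ at $w_j$.

The values of the Christoffel forms in fixed relative coordinates, near non-special points of ground components, are holomorphic functions on $U_0$ by (C2) and normality. They too are constant to first order. So the vector field preserves the connection. By Lemma 3.3 it vanishes on the ground components, and $\dot\delta=0$.

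*The slice.* By the claim there is a holomorphic germ $F:(U_0,p_0)\to(\mathbb C^r,0)$ such that $\delta\mapsto F(\Phi(p_0,\delta))$ is invertible. The points $\Phi(p_0,\delta)$ lie in the core. By Lemma 2.4, $S=F^{-1}(0)$ is standard of depth $N+H$ at $s_0=p_0$.

By the implicit function theorem, for $p\in U_0$ near $p_0$ there is a unique small $\delta(p)$ with $\Phi(p,\delta(p))\in S$. It depends holomorphically on $p$ and vanishes on $S$.

Forget $w$ over $S$. We must check that the limits remain stable. Upper components do not carry any $w_j$, so they are unaffected. A ground component of $X_s$ is obtained by merging components of $X$ as in Theorem 2.2(2), and its degree is the sum of their degrees.

A stable upper component has $\sum\nu(q)=2g_C-2+n_C>0$, so it has a node leading downward. If its level is merged into level $0$, that node is smoothed. Hence the merged components include a ground component of $X$, and the degree is positive. So $S$ carries a family.

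*Property (1).* Choose sections through $w$ in the given family, and map to $B$. By (L) we obtain points $p_k\to p_0$ in $U_0$. Put $s_k=\Phi(p_k,\delta(p_k))$.

*Property (2).* Write $f_k^{-1}(w)=w+\delta_k$, so that $\delta_k\to0$. Then $f_k\circ f_{s_k,\delta_k}^{-1}$ is an isomorphism of $(n+r)$-pointed affine surfaces, and it converges to the identity. By (K) and Proposition 5.2, eventually it is the identity and $\Phi(s_k,\delta_k)=s_k'\in S$. Hence $\delta_k=\delta(s_k)=0$, which proves (2).

*Universality.* Given an isomorphism $\xi_{s'}\to\xi_s$, choose sections over $S'$ through the preimages of $w$. Universality of $U$ gives a morphism $S'\to U_0$. Compose it with $p\mapsto\Phi(p,\delta(p))$ and $f_{p,\delta(p)}$ to get the required morphism. By (2), two such morphisms agree on $S'^\circ$ near $s'$, so they coincide. ∎

## 6. The moduli space

We now glue the charts and complete the proofs of the first two theorems. Let $\overline{\mathcal A}_{g,n}$ be the set of isomorphism classes of multi-scale affine surfaces. By universality, the finite group $G=\operatorname{Aut}(\xi)$ acts on the germ of the family in Proposition 5.4.

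**Lemma 6.1.** *If $S$ is a sufficiently small $G$-invariant neighborhood of $s_0$, every isomorphism between two of its fibers is induced by an element of $G$.*

*Proof.* Suppose first that this fails for smooth fibers. Then there are points $s_k,s_k'\to s_0$ and isomorphisms between their fibers that are not induced by $G$. By Theorem 4.5, a subsequence of these isomorphisms converges to some $\gamma\in G$. Composing with $\gamma^{-1}$ contradicts Proposition 5.4(2).

An isomorphism between arbitrary fibers extends to a germ of a morphism. Along some sequence of smooth fibers this morphism is given by a fixed element of $G$. By continuity, so is the original isomorphism. ∎

*Proof of Theorem 1.2.* By Lemma 6.1, the maps $S/G\to\overline{\mathcal A}_{g,n}$ are injective. If points of two charts have isomorphic fibers, universality identifies the two germs together with their stabilizers. So overlaps are open and transition maps are biholomorphic. This defines a topology and an atlas, in which $\mathcal A_{g,n}$ is open and dense. By Proposition 5.4(1), convergence of sequences in $\mathcal A_{g,n}$ agrees with Definition 3.4.

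*Hausdorff property.* If two points had no disjoint neighborhoods, some sequence in $\mathcal A_{g,n}$ would converge to both. They are then equal by Theorem 4.5.

*Compactness.* We first show that countably many charts suffice. In Proposition 5.2 we may take the Kuranishi family, the reference connection, the discs and the set $V$ from fixed countable lists. For the reference connection this uses that the genericity condition is Zariski open.

So every $\xi$ arises from a point $p_0$ in one of countably many second countable spaces $V\times\mathbb C^*$. After forgetting $w$, all points $p\in U_0$ near $p_0$ lie in the chart of $\xi$, by means of $\Phi(p,\delta(p))$. The Lindelöf property now gives a countable cover by charts.

Thus $\overline{\mathcal A}_{g,n}$ is locally compact, Hausdorff and second countable, hence metrizable. By Theorem 4.5, every sequence in the dense subset $\mathcal A_{g,n}$ has a convergent subsequence. So the space is compact.

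*The orbifold structure.* Write the germ $S$ as $\mathbb C^d/K$. Dividing by the reflections in the diagonal group $K$ only replaces coordinates by their powers. We may therefore assume that $K$ contains no reflections.

Then $\mathbb C^d\to S$ restricts to the local universal cover of the smooth locus, and automorphisms of the germ lift [Pr]. The lifts of the elements of $G$ form a finite group preserving $\{x_1\cdots x_{N+H}=0\}$. These covers are canonical, so they are compatible orbifold charts. This proves (1)–(3).

*The map to $\mathcal P_{g,n}$.* Let $\nabla_k\to\xi$, and let $\nabla^0$ be a reference connection on the stabilized family. It stays bounded away from the special points of $X$, as in the proof of Proposition 4.2. Stabilization does not change $\mathcal E$, and convergence in $\mathcal E$ can be tested on an open subset of each component.

If $N=0$, it follows that $\nabla_k$ converges in the affine bundle. If $N>0$, then $h_{N,k}(\nabla_k-\nabla^0)$ converges to the section that equals $\eta$ on the top level and zero elsewhere. So $\nabla_k$ converges to the corresponding point of $\mathbb P\mathcal E$.

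In both cases the limit depends only on $\xi$. Hence the identity of $\mathcal A_{g,n}$ extends continuously, and the extension is holomorphic by normality. It is surjective by compactness. The coarse space of $\overline{\mathcal A}_{g,n}$ is thus bimeromorphic to a projective variety, so it is an algebraic space [Ar]. This proves (4).

*Prescribed angles.* If $z_i$ lies on an upper component of the limit, its angle tends to infinity by (C2). So the closure of $\mathcal A_{g,n}(a)$ lies in the locus described in (5).

By Lemma 5.3 with $I=\{1,\dots,n-1\}$, this locus is locally the quotient by $G$ of a standard germ. Smooth surfaces are therefore dense in it, and the argument above gives its orbifold charts. ∎

*Proof of Theorem 1.3.* Apply Lemma 4.4, including the extra points that define the rescaling limit. That limit is a ground component of $Y$. Either it survives in $\xi$, or it becomes unstable and appears in the table of Section 3.1. This proves (1). Part (2) is stability together with (3.1).

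For (3), a connected component $Y$ of the union of the positive levels contains no marked point. All its components have degree zero. Adding these degrees gives
$$\sum_e(\kappa_e-1)=2p_a(Y)-2\le2g-2,$$
where the sum runs over the nodes joining $Y$ to the ground level. Thus $\kappa_e+1\le2g$.

For equality, take a genus $g$ upper component whose form has a zero of order $2g-2$. Attach to this zero the point $\infty$ of a rational ground component with
$$\Gamma_y=\Big(y^{2g-2}+\sum_i\frac{a_i-1}{y-z_i}\Big)dy.$$
The angle at infinity is $1-2g=\chi_Y$, so the residue condition holds.

For the converse statement, mark the Fuchsian singular points of the given surface. To each pole of order $\kappa+1\ge2$, attach the point $0$ of a rational component of level one with the form $y^{\kappa-1}dy/(y^{\kappa+1}-1)$. Mark the $\kappa+1$ poles of this form. There are now $n$ marked points, and the residue condition is vacuous. ∎

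## 7. Dilation surfaces at the boundary

To prove Theorem 1.4 we correct the holonomy of an arbitrary approximating sequence by one-forms that do not affect its limit. The estimate on residues below is the Kirchhoff argument familiar from degenerations of real-normalized differentials [GKN].

*Proof of Theorem 1.4.* The condition is necessary, because holonomy along loops in ground components converges.

Conversely, let $\xi$ satisfy the condition. By Theorem 1.2 there is a sequence $(X_k,\nabla_k)\to\xi$ in a chart. If the angles are prescribed, we take it in $\mathcal A_{g,n}(a)$.

*The correction.* The group $H_1(X_k\setminus z;\mathbb Z)$ is generated by loops in the punctured components of $X$, together with lifts of a basis of cycles of the dual graph. Choose these lifts with bounded winding in the necks. This identifies all these groups with a fixed group $\Lambda$.

Let $\Lambda_0\subset\Lambda$ be generated by the loops in ground components. The quotient $\Lambda/\Lambda_0$ is torsion free, because it embeds in the first homology of an oriented surface relative to a subsurface.

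After passing to a subsequence, the arguments of the holonomy of $\nabla_k$ converge in $\operatorname{Hom}(\Lambda,\mathbb R/2\pi\mathbb Z)$. The limit is trivial on $\Lambda_0$. So these arguments have lifts $P_k\in\operatorname{Hom}(\Lambda,\mathbb R)$ converging to some $P$ with $P|_{\Lambda_0}=0$.

There is a unique $\theta_k\in H^0(X_k,\omega(Z))$ with real residues such that
$$\operatorname{Im}\int_\gamma\theta_k=P_k(\gamma)\qquad\text{for all }\gamma\in\Lambda.$$
Indeed, a form with real residues and real periods has no residues, and hence vanishes. Both spaces have real dimension $2g+n-1$. By construction $\nabla_k-\theta_k$ is a dilation structure.

If the angles are prescribed, the loops around the $z_i$ lie in $\Lambda_0$. On them $P_k$ takes values in $2\pi\mathbb Z$ and tends to zero. So $\theta_k$ is eventually holomorphic and does not change the angles.

It remains to show that $\theta_k$ is bounded in $\mathcal E$ and tends to zero on the ground components. Then $\nabla_k-\theta_k$ converges to $\xi$ with the same elements of $T$.

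*The estimate.* Fix a Hermitian metric on $\mathcal E$ and put $L_k=\max(1,\|\theta_k\|)$. Along a subsequence, $\vartheta_k=\theta_k/L_k$ converges to some $\vartheta\in H^0(X,\omega(Z))$.

On the neck of a node $e$ we have
$$\vartheta_k=\big(R_{e,k}+f_k^+(u)+f_k^-(v)\big)\frac{du}{u},$$
where $R_{e,k}$ and $f_k^\pm$ are uniformly bounded and $f_k^\pm(0)=0$. Put $r_{e,k}=\operatorname{Im}R_{e,k}$, and orient $e$ from the $u$-branch to the $v$-branch. The residues at marked points are real, so the residue theorem shows that $r_k=(r_{e,k})_e$ is a real cycle of the dual graph.

Integrating along the chosen lift of a basis cycle $\gamma=(\gamma_e)$ gives
$$\sum_e\gamma_e\,r_{e,k}\log|t_{e,k}|=P_k(\gamma)/L_k+O(1)=O(1).$$
The cycle $r_k$ is a bounded combination of basis cycles. Therefore
$$\sum_e r_{e,k}^2\log\frac1{|t_{e,k}|}=O(1),$$
and so $r_k\to0$. Hence all residues of $\vartheta$ are real.

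On any component where the periods of $\vartheta$ are real, it follows as above that $\vartheta=0$. If $L_k\to\infty$, this applies to every component and contradicts $\|\vartheta\|=1$. So $\theta_k$ is bounded. Since $P|_{\Lambda_0}=0$, every limit of $\theta_k$ vanishes on the ground components. ∎
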